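\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\dd}{\mathsf d}
\newcommand{\R}{\mathcal R}
\newcommand{\Lr}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sigma Form for the Drinfeld--Sokolov Painlev\'e Hierarchies]
{The Sigma Form of the Drinfeld--Sokolov Painlev\'e Hierarchies}
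\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We extend the sigma form of the second Painlev\'e hierarchy from $\mathfrak{sl}_2$ to every simple Lie algebra. In rank $r$, for a flow of degree $N$ prime to the Coxeter number, the similarity reduction of the modified Drinfeld--Sokolov hierarchy is a system for $r$ functions. We prove that its sigma function satisfies one scalar ODE of order exactly $r(N-1)$, and that for generic parameters this ODE is birationally equivalent to the whole system. For the remaining parameters the equivalence holds after a B\"acklund transformation.
\end{abstract}

\tableofcontents

\section{Introduction}

A Painlev\'e equation can be exchanged for its \emph{sigma form}, a scalar ODE for the logarithmic derivative of the tau function \cite{JM,Ok}. In random matrix theory and in field theory it is the tau function that one wants to compute. It is therefore useful to have an equation that involves nothing else and loses no information.

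Bobrova and Mazzocco \cite{BM} found such an equation for each member of the second Painlev\'e hierarchy, starting from the Hamiltonian structure in \cite{MM}. The symmetries and the Hamiltonian structure of this hierarchy are studied further in \cite{Bo,MAL}. For $2\times2$ Schlesinger systems, Okamoto's equation has been generalised to partial differential equations for the tau function \cite{KS}.

The second Painlev\'e hierarchy is the $\mathfrak{sl}_2$ case of the similarity reductions of the Drinfeld--Sokolov hierarchies \cite{DS}. These include the Noumi--Yamada systems \cite{NY}, and were constructed in general by Liu, Wu and Zhang \cite{LWZ}, together with their Lax pairs and affine Weyl group symmetries. In rank $r$ they are systems for $r$ unknown functions, and we know of no scalar sigma form that covers them. The aim of this paper is to obtain one.

Let $\g$ be a simple Lie algebra of rank $r$, with Coxeter number $h$, Cartan subalgebra $\h$, Weyl group $W$, simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$. Normalise the invariant form so that long roots have squared length $2$, and define $\rho\in\h$ by $\alpha_i(\rho)=1$. Choose a lowest root vector $E$ and put
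$$
e=e_1+\dots+e_r,\qquad e_0=\lambda E,\qquad \Lambda=e+e_0 .
$$
The algebra $\hg=\g((\lambda^{-1}))$ is graded by $\dd=h\lambda\p_\lambda+\ad\rho$, and its degree zero part is $\h$. The centraliser $\fs$ of $\Lambda$ has a homogeneous basis $\Lambda_j$, with $\Lambda_1=\Lambda$. Here the degree $j$ runs, with multiplicity, over the integers congruent modulo $h$ to an exponent of $\g$.

For $v(x)\in\h$, the resolvent $R_j=\Lambda_j+\cdots$ is the solution of
$$
[\p_x+\Lambda+v,\,R_j]=0
$$
whose lower terms are differential polynomials in $v$ without constant term. Let $F_j\in\h$ be its component of degree zero, and let $\Omega_j=h\langle e_0,R_j\rangle$, where $\langle\,,\rangle$ is the coefficient of $\lambda^0$ in the invariant form. For $N>1$ prime to $h$, the member of degree $N$ of the hierarchy is
\begin{equation}\label{hier}
\sum_{1<j\le N}t_jF_j[v]+xv=\theta,\qquad t_N=1,
\end{equation}
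with parameters $t=(t_j)_{1<j<N}$ and $\theta\in\h$. Its sigma function is
\begin{equation}\label{sigma}
\sigma=-\sum_{1<j\le N}t_j\Omega_j-xu,\qquad u=(\rho,v')-\tfrac12(v,v).
\end{equation}
We shall see that $\sigma'=u$. Up to normalisation $\Omega_j=\p_x\p_{t_j}\log\tau$ \cite{BDY}, so $\sigma$ is the logarithmic derivative of the tau function. We shall also see that \eqref{hier} can be solved for $v^{(N-1)}$. It therefore has order $n=r(N-1)$, and its general solution generates the differential field
$$
\K=\C\big(x,v,v',\dots,v^{(N-2)}\big).
$$

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra and let $N>1$ be prime to $h$.
\begin{enumerate}
\item[(i)] For all $t$ and $\theta$, the elements $x,\sigma,\dots,\sigma^{(n-1)}$ of $\K$ are algebraically independent, and $\sigma$ satisfies an equation of order exactly $n$,
\begin{equation}\label{SF}
\Sigma_{t,\theta}\big(x,\sigma,\sigma',\dots,\sigma^{(n)}\big)=0,
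\end{equation}
where $\Sigma_{t,\theta}$ is an irreducible polynomial, unique up to a constant factor. The degree of $\K$ over $\C(x,\sigma,\dots,\sigma^{(n)})$ is bounded independently of $t$ and $\theta$.
\item[(ii)] For all $t$ and $\theta$, the Drinfeld--Sokolov fields $q_1,\dots,q_r$, obtained from $v$ by the Miura map, are integral over $\C[x,\sigma,\sigma',\dots]$.
\item[(iii)] For every $t$ there is a proper algebraic subset $\mathcal E_t\subset\h$ such that
$$
\K=\C\big(x,\sigma,\dots,\sigma^{(n)}\big)\qquad\text{for all }\theta\notin\mathcal E_t .
$$
That is, \eqref{hier} is birationally equivalent to its sigma form \eqref{SF}.
\item[(iv)] Every $\theta$ can be moved out of $\mathcal E_t$ by B\"acklund transformations. Hence, for all values of the parameters, \eqref{hier} is birationally equivalent to an equation \eqref{SF}.
\end{enumerate}
\end{thm}

\begin{rem}
For $\g=\mathfrak{sl}_2$, equation \eqref{SF} is the sigma form of \cite{BM}, and for $\g=\mathfrak{sl}_3$, $N=2$ it is that of the fourth Painlev\'e equation (Examples \ref{ex1} and \ref{ex2}). The first members for $G_2,F_4,E_6,E_7,E_8$ have orders $8,16,24,28,48$.

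In general $\Sigma_{t,\theta}$ is obtained by eliminating $v,\dots,v^{(N-2)}$ from \eqref{sigma} and its first $n$ derivatives; we do not give a closed formula for it. Elimination always yields some equation of order at most $n$. The point of the theorem is that the order does not drop and that all $r$ components of $v$ can be recovered. In rank one this is seen by solving a linear equation for $v$, a step that is not available in general.
\end{rem}

\begin{rem}
In (iii), multiply a common denominator of the components of $v$ by $\p\Sigma_{t,\theta}/\p\sigma^{(n)}$. Then $v\mapsto\sigma$ is a bijection between the local solutions of \eqref{hier} and of \eqref{SF} on which this product does not vanish identically. Part (ii) needs no such restriction: for every solution, $\sigma$ determines $q_1,\dots,q_r$ up to finitely many choices.

We do not determine $\mathcal E_t$, but it cannot be omitted. For $\g=\mathfrak{sl}_4$, $N=3$, $t_2=0$ and $\theta=0$, the diagram automorphism fixes $\Lambda$, $\Lambda_3$ and $\rho$. It thus gives an involution of $\K$ that fixes $x$ and $\sigma$.
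\end{rem}

\section{Lax structure of the hierarchy}

Here we collect the properties of \eqref{hier} that the proof requires. Let $G$ be the adjoint group, $\fb_\pm=\h+\fn_\pm$ the Borel subalgebras and $G_-=\exp\fn_-$. Let $P_1,\dots,P_r$ be basic invariant polynomials, of degrees $d_1\le\dots\le d_{r-1}<d_r=h$. We write $X^\h$ for the Cartan component of $X\in\g$, and $\alpha_0$ for the lowest root. Note that $\hg^{<0}=\fn_-+\lambda^{-1}\g[[\lambda^{-1}]]$.

We use the following results of Kostant \cite{K1,K2} and of Drinfeld and Sokolov \cite{DS}; see also \cite{BDY}.

\begin{enumerate}
\item[(K1)] $\Lambda(1)$ is regular semisimple. The automorphism $\exp(2\pi i\ad\rho/h)$, whose fixed subalgebra is $\h$, acts on the centraliser of $\Lambda(1)$ as a Coxeter element and splits its roots into $r$ orbits of length $h$. For $N$ prime to $h$ there is exactly one $\Lambda_N$, and $\Lambda_N(\lambda)$ is regular for $\lambda\ne0$.
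\item[(K2)] If $X$ is regular, the gradients $\nabla P_a(X)$ form a basis of its centraliser. Elements of $e+\fb_-$ with equal invariants are conjugate under $G_-$. For $v\in\h$ we have $P_a(\Lambda+v)=P_a(v)+c\lambda\delta_{ar}$ with $c\neq0$.
\item[(DS1)] For $L=\p+\Lambda+q$ with $q\in\fb_-$, there is $T\in\exp\ad\hg^{<0}$, with coefficients that are differential polynomials in $q$, such that $T^{-1}L=\p+\Lambda+\chi$ with $\chi\in\fs^{<0}$. The resolvents $R_j=T\Lambda_j$ do not depend on the choice of $T$, so they are gauge covariant. The elements commuting with $L$ are the $Tm$ with $m\in\fs$ constant.
\item[(DS2)] Fix a graded complement $V$ of $[e,\fn_-]$ in $\fb_-$. A unique $G_-$-valued gauge transformation, given by differential polynomials, takes $q$ into $V$. The components $q_1,\dots,q_r$ of the result, with their derivatives, generate the gauge invariant differential polynomials.
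\end{enumerate}

The Miura map is (DS2) applied to $q=v$. Since $G_-$ fixes $E$, each $\Omega_j$ is gauge invariant. So is $u$, whose form in an arbitrary gauge is
\begin{equation}\label{ugauge}
u=(\rho,q')-\tfrac12(e+q,e+q).
\end{equation}
If $v^{(k)}$ has weight $k+1$, then $q_a$ has weight $d_a$, and the component of $R_j$ of degree $j-k$ has weight $k$. We write $F_j(v)$ and $\Omega_j(v)$ for the values on a constant function $v$, and $H_j(v)$ for the differential of $F_j(v)$.

\begin{lem}\label{lm:id}
Let $j>0$. We have $F_1=v$, $\Omega_1=u$ and
\begin{equation}\label{Om}
\Omega_j'=(\rho,F_j'')-(v,F_j').
\end{equation}
On constants, $d\Omega_j=-(v,dF_j)$, the map $F_j$ is $W$-equivariant, $H_j$ is symmetric and $H_jv=jF_j$. For regular $v$ the vectors $F_j(v)$, $j>0$, span $\h$.
\end{lem}

\begin{proof}
Put $c_i=\langle e_i,R_j\rangle$ for $0\le i\le r$. Pairing $[L,R_j]=0$ with $\xi\in\h$ and with $\Lambda$ gives
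$$
(\xi,F_j')+\sum\alpha_i(\xi)c_i=0,\qquad \sum c_i'=\sum\alpha_i(v)c_i=-(v,F_j').
$$
For $\xi=\rho$ the first relation reads $hc_0=(\rho,F_j')+\sum c_i$, and \eqref{Om} follows. The degree one part of $[L,R_1]=0$ gives $F_1=v$, whence $\Omega_1=u$.

The terms of \eqref{Om} with exactly one derivative give $d\Omega_j=-(v,dF_j)$. Thus $F_j(v)$ is the gradient of $\Psi_j=\Omega_j+(v,F_j)$, which is homogeneous of degree $j+1$. Euler's identity gives $H_jv=jF_j$ and $\Omega_j=-j\Psi_j$. By (K2) and gauge invariance, $\Omega_j(v)$ is $W$-invariant, so $F_j$ is equivariant.

Finally, for constant $v$ the element $\nabla P_a(\Lambda+v)$ commutes with $L$, so it is a combination of resolvents. Its degree zero component is $\nabla P_a(v)$, and these vectors span $\h$ when $v$ is regular.
\end{proof}

Next we linearise at a constant $v$. Put $K=\Lambda+v$ and $M_j=R_j^{\ge0}$. A variation $\xi e^{kx}$ of $v$ produces variations $\widehat F_j(k,v)\xi e^{kx}$ of $F_j$ and $M_{j,\xi}(k)e^{kx}$ of $M_j$, with $\widehat F_j(0,v)=H_j(v)$. The identity $[L,M_j]=F_j'$ gives $[K,M_j]=0$ and
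\begin{equation}\label{lin}
(k+\ad K)M_{j,\xi}(k)+[\xi,M_j]=k\widehat F_j(k,v)\xi .
\end{equation}

\begin{lem}\label{lm:spec}
(a) If, for some value of $\lambda$, we have $[K,Y]=kY$ and $[M_j,Y]=\omega Y$ with $k\ne0$, then $\widehat F_j(k,v)^{\top}Y^\h=(\omega/k)Y^\h$.

(b) There are numbers $\lambda_1,\dots,\lambda_r\ne0$ and root vectors $Y_b$ for the centraliser of $\Lambda(\lambda_b)$ such that $[\Lambda(\lambda_b),Y_b]=Y_b$ and the $Y_b^\h$ form a basis of $\h$. The matrix $\widehat F_N(1,0)$ is invertible.
\end{lem}

\begin{proof}
For (a), pair \eqref{lin} with $Y$; the first term drops out.

For (b), choose one root vector from each orbit in (K1). Projection to $\h$ is averaging over the automorphism, so the $r$ projections are independent. Now $\Ad(z^\rho)\Lambda(1)=z\Lambda(z^{-h})$, and $\Ad(z^\rho)$ does not change Cartan components. We can therefore rescale each eigenvalue to $1$. By (a), the eigenvalues of $\widehat F_N(1,0)$ are values of roots on the regular elements $\Lambda_N(\lambda_b)$, so they are non-zero.
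\end{proof}

By weight, $F_N$ equals $\widehat F_N(1,0)v^{(N-1)}$ plus a polynomial in lower derivatives. Thus \eqref{hier} can be solved for $v^{(N-1)}$, and it defines a derivation of $\K$.

It is convenient to treat all parameters at once and to include the autonomous limit. Consider the polynomial ring
$$
\widetilde B=\C\big[x,\eps,t,\theta,v,v',\dots,v^{(N-2)}\big].
$$
Let $D$ be the derivation with $Dx=\eps$, $D\eps=Dt=D\theta=0$ and $Dv^{(k)}=v^{(k+1)}$, where $v^{(N-1)}$ is found from \eqref{hier}. Give $x,t_j,\eps,\theta$ the weights $N-1,\,N-j,\,N,\,N$. Then $\widetilde B$ is positively graded and $D$ raises weights by one. Differentiating \eqref{hier} once and twice and using \eqref{Om}, we find
\begin{equation}\label{Dsigma}
D\sigma=-\eps u+2\eps(\rho,v')-\eps(v,v)=\eps u .
\end{equation}

Put $\R=\sum t_jR_j+xR_1$, $M=\R^{\ge0}$ and $L=D+\Lambda+v$. The degree zero component of $M$ is $\theta$, and we have the Lax equation
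\begin{equation}\label{lax}
[L,\eps\dd+M]=0 .
\end{equation}
The residue $Z=\eps\rho+M|_{\lambda=0}$ lies in $\theta+\eps\rho+\fn_+$.

The gauge transformation $\gamma$ of (DS2) takes this pair to $L^c=D+\Lambda+q$, with $q\in V$, and $\eps\dd+M^c$. Here $M^c=\R[q]^{\ge0}+\nu$ for some $\nu\in\fn_-$. For an indeterminate $q\in V$, the commutator $[L^c,\eps\dd+\R[q]^{\ge0}]$ lies in $\fb_-$. Since $\ad e$ is injective on $\fn_-$, the condition
$$
\mathcal G:=[L^c,\eps\dd+\R[q]^{\ge0}+\nu]\in V
$$
determines $\nu$ recursively. Hence $M^c$ and $\mathcal G$ are universal differential polynomials in $q$ over $\C[x,\eps,t]$. In $\widetilde B$ they satisfy
\begin{equation}\label{cas}
\mathcal G=0,\qquad P_a\big(\eps\rho+M^c|_{\lambda=0}\big)=P_a(\theta+\eps\rho).
\end{equation}

We shall compare the graded $D$-stable subalgebras $A\subset B$ of $\widetilde B$ given by
$$
A=\C[x,\eps,t,\theta,\sigma,u,Du,D^2u,\dots],\qquad
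B=\C[x,\eps,t,\theta,q,Dq,D^2q,\dots].
$$

\begin{lem}\label{lm:fg}
The algebra $B$ is finitely generated.
\end{lem}

\begin{proof}
Let $B_+$ be the ideal of elements of positive weight. It suffices to show that $B_+/(B_+^2+(x,\eps,t,\theta))$ has finite dimension. This is a $\C[D]$-module generated by $q_1,\dots,q_r$. In it $\mathcal G_0(D)q=0$, where the $r\times r$ matrix $\mathcal G_0(D)$ is the linearisation of $\mathcal G$ at $q=0$, $x=\eps=t=0$. So it is enough to prove that $\mathcal G_0(1)$ is injective.

Let $\zeta\in V$ lie in its kernel. Then $(1+\ad\Lambda)X+[\zeta,\Lambda_N]=0$ for some $X\in\g[\lambda]$. Pairing with $Y_b$ at $\lambda=\lambda_b$ gives $(Y_b,\zeta)=0$. Write $\zeta=\xi+\nu+[e,\nu]$ with $\xi\in\h$ and $\nu\in\fn_-$. Since $[E,\nu]=0$, we get $(Y_b,\xi)=0$ for all $b$, so $\xi=0$. The highest component of $\nu$ is now sent by $\ad e$ into $V\cap[e,\fn_-]=0$. Hence $\nu=0$.
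\end{proof}

\begin{lem}\label{lm:local}
Suppose that $Z$ is a regular element of $\g$ at a point $\tilde p$ of $\Spec\widetilde B$, and let $p$ be the image of $\tilde p$ in $\Spec B$. Then the local rings $B_p$ and $\widetilde B_{\tilde p}$ coincide.
\end{lem}

\begin{proof}
The Grothendieck--Springer map $\{(X,\fb):X\in\fb\}\to\g\times_{\h/W}\h$ is an isomorphism over the regular elements (see \cite{Ri}). It sends $(\Ad\gamma\, Z,\Ad\gamma\,\fb_+)$ to $(\eps\rho+M^c|_{\lambda=0},\,\theta+\eps\rho)$, which has entries in $B$. Thus $\Ad\gamma\,\fb_+$ is a regular function near $p$ with values in the flag variety. Its value at $p$ lies in the big cell, which is isomorphic to $G_-$. So $\gamma$ has entries in $B_p$. As $B_p$ is $D$-stable, undoing the gauge transformation gives $\widetilde B\subset B_p\subset\widetilde B_{\tilde p}$, and the claim follows.
\end{proof}

\section{Proof of main theorem}

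We first prove that $B$ is finite over $A$, by studying autonomous solutions with $u=0$. We then show that this finite map has degree one, by computing its fibre through a generic equilibrium.

The next proof combines two known ideas: the Birkhoff factorisation that produces rational solutions \cite{SW}, and the description of monodromy-free opers by dominant coweights \cite{Fr}.

\begin{lem}\label{lm:rigid}
Let $q\in V[[y]]$ and $L=\p_y+\Lambda+q$. If $R_N$ is a polynomial in $\lambda$ and $u=0$, then $q=0$.
\end{lem}

\begin{proof}
We work in the adjoint representation, and begin by showing that $q$ is rational.

By (K1) and (K2), $\Lambda=\sum c_a\nabla P_a(\Lambda_N)$ with $c_a\in\C[\lambda^{\pm1}]$. Applying $T$ gives $R_1=\sum c_a\nabla P_a(R_N)$, so $S=\ad R_1|_{y=0}$ is a Laurent polynomial in $\lambda$. Its characteristic polynomial is that of $\ad\Lambda$, which has coefficients in $\C[\lambda]$ and is a monomial at $\lambda=0$. Hence all powers of $S$ have poles of order at most some $l$ at $\lambda=0$, and they tend to zero $\lambda$-adically. So $e^{\pm yS}$ are Laurent series in $\lambda$, with poles of order at most $l$ and with coefficients polynomial in $y$.

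Multiply $T$ on the right by $\exp(-\ad\int\chi\,dy)$, so that $T^{-1}L=\p_y+\Lambda$. Then $\Phi=T(y)T(0)^{-1}e^{-yS}$ satisfies $L\Phi=0$ and $\Phi(0)=1$. Its Taylor coefficients in $y$ are therefore polynomials in $\lambda$. Write $T(y)T(0)^{-1}=g\kappa$, where $g\in G_-(\C[[y]])$ and $\kappa=1+\kappa_1\lambda^{-1}+\cdots$ has determinant $1$. Then
$$
\kappa\, e^{-yS}=g^{-1}\Phi .
$$
It follows that $\kappa_i=0$ for $i>l$. Also, $\kappa_1,\dots,\kappa_l$ solve a finite linear system over $\C[y]$, which says that the left side has no negative powers of $\lambda$.

If $\tilde\kappa$ is another solution over $\C((y))$, then $\tilde\kappa\kappa^{-1}=(\tilde\kappa e^{-yS})\Phi^{-1}g$. This is both a power series in $\lambda$ and a polynomial in $\lambda^{-1}$ with constant term $1$, so $\tilde\kappa=\kappa$. The solution being unique, $\kappa$ is rational in $y$, and so is $\Phi_0=g^{-1}\Phi|_{\lambda=0}$. Thus $\Phi_0\in G(\C(y))$ is a fundamental solution of an operator gauge equivalent to $\p_y+e+q$. By (DS2), $q$ is rational.

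Now let $s=y-y_0$ with $y_0\in\C$. By the Iwasawa decomposition, a gauge transformation in $G_-(\C((s)))$ brings $\Phi_0$ to the form $s^\mu k(s)$, where $\mu$ is a coweight and $k\in G(\C[[s]])$. In this gauge the potential $\hat q\in\fb_-((s))$ is given by
$$
e+\hat q=-\mu/s-\Ad(s^\mu)(k_sk^{-1}).
$$
The coefficients of the $e_i$ show that $\alpha_i(\mu)\le0$ for $1\le i\le r$. Hence $\hat q+\mu/s$ is regular, and \eqref{ugauge} gives
$$
u=\big((\rho,\mu)-\tfrac12(\mu,\mu)\big)s^{-2}+O(s^{-1}).
$$
The coefficient is negative unless $\mu=0$. So $\mu=0$, and $q$ is regular at $y_0$.

At infinity, with $s=1/y$, the same decomposition gives $e+\hat q=s\mu+s^2\Ad(s^\mu)(k_sk^{-1})$. Now $\alpha_i(\mu)\le-2$, so $\hat q=O(s)$ and therefore $q=O(s)$. A rational function that has no poles and vanishes at infinity is zero.
\end{proof}

\begin{lem}\label{lm:finite}
$B$ is a finitely generated $A$-module.
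\end{lem}

\begin{proof}
Let $I\subset B$ be the $D$-stable ideal generated by the elements of $A$ of positive weight. By Lemma \ref{lm:fg} and the graded Nakayama lemma, it suffices to show that the origin is the only point of $\Spec B/I$.

A point $p$ defines a \emph{trajectory}, namely the differential homomorphism
$$
B\to\C[[y]],\qquad b\mapsto\sum_k p(D^kb)\,y^k/k!\,.
$$
For $p\in\Spec B/I$ this gives $q(y)$ with $u=0$, and a polynomial $M=M^c$ in $\lambda$ that commutes with $\p_y+\Lambda+q$. By \eqref{cas}, $M|_{\lambda=0}$ is nilpotent. By (DS1), $M=Tm$ with $m\in\Lambda_N+\fs^{<0}$ constant. If $m=\Lambda_N$, then $R_N=M$ is a polynomial, and $p$ is the origin by Lemma \ref{lm:rigid}. We prove that $m=\Lambda_N$ in three steps.

\emph{Step 1.} Suppose that $P_a(M)=P_a(\Lambda_N)$ for all $a$. Then the leading term of $m-\Lambda_N$ is orthogonal to all $\nabla P_a(\Lambda_N)$. These span $\fs$ over $\C((\lambda^{-1}))$, and the form is non-degenerate on $\fs$. So $m=\Lambda_N$.

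\emph{Step 2.} The coefficients of the polynomials $P_a(M^c)-P_a(\Lambda_N)$ are homogeneous elements of $B/I$ of positive weight, killed by $D$. By Step 1 their only common zero is the origin, so $B/I$ is finite over the algebra they generate. Along any trajectory in $\Spec B/I$, the series $q_a(y)$ are therefore algebraic over $\C$. Hence $q$ is constant.

\emph{Step 3.} Now $K=\Lambda+q$, $T$ and $M$ do not depend on $y$. We have $[K,M]=0$ and $K_0=T^{-1}K\in\Lambda+\fs^{<0}$. Consider the polynomials
$$
\phi_a(\lambda)=\big(h\lambda\p_\lambda M-NM,\nabla P_a(K)\big)=\big((\dd-N)m,\nabla P_a(K_0)\big).
$$
The two expressions agree because every commutator $[X,m]$ is orthogonal to $\fs$. On the right, the first factor has negative degree and the second has degree at most $h-1$. So $\phi_a$ contains no positive power of $\lambda$, and
$$
\phi_a=\phi_a(0)=-N\big(M,\nabla P_a(K)\big)\big|_{\lambda=0}.
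$$
This vanishes, since a nilpotent element is orthogonal to its centraliser. The $\nabla P_a(K_0)$ span $\fs$, so $\dd m=Nm$, that is, $m=\Lambda_N$.
\end{proof}

The variation of $u$ caused by $\xi e^{kx}$ at a constant $v$ is $(k\rho-v,\xi)e^{kx}$. The next lemma shows that this one quantity detects all linear modes. Formula \eqref{ts} below is analogous to Tsarev's relations for characteristic speeds \cite{Ts}.

\begin{lem}\label{lm:cyclic}
For generic $(k,v)\in\C\times\h$, the vector $\eta=k\rho-v$ is cyclic for $\widehat F_N(k,v)^\top$.
\end{lem}

\begin{proof}
The condition is Zariski open, so it is enough to find one such point. We look near $(1,0)$.

For $(\lambda,v)$ near $(\lambda_b,0)$, the element $K$ is regular semisimple, and the root vector $Y_b$ of Lemma \ref{lm:spec} continues analytically. Let $X_b$ be the element of the centraliser of $K$ that represents the corresponding root, and put $k_b=(X_b,K)$ and $\omega_b=(X_b,M_N)$. At $v=0$ these are non-zero multiples of $\lambda^{1/h}$ and $\lambda^{N/h}$. So the equation $k_b(\lambda,v)=k$ has a solution $\lambda=\lambda_b(k,v)$. We substitute it in $X_b$ and $Y_b$, and put $w_b(k,v)=\omega_b(\lambda_b(k,v),v)$. By Lemma \ref{lm:spec}(a), the basis $Y_b^\h$ diagonalises all the $\widehat F_j^\top$, and the eigenvalues for $j=N$ are $w_b/k$.

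At $k=0$ the vectors $\widehat F_j^\top\eta=-jF_j(v)$ span $\h$ for regular $v$, by Lemma \ref{lm:id}. So the $\widehat F_j^\top\eta$ span $\h$ for generic $(k,v)$, and then $\eta$ has no zero coordinate in the basis $Y_b^\h$. It remains to prove that the functions $w_b$ are distinct.

First order perturbation theory gives $dk_b=(X_b,dK)$ and $d\omega_b=(X_b,dM_N)$. Pairing the coefficient of $k$ in \eqref{lin} with $X_b$ gives $(X_b,M_{N,\xi}(0))=(X_b,H_N\xi)$. Hence, at fixed $\lambda$, the gradients of $k_b$ and $\omega_b$ in $v$ are $X_b^\h$ and $H_NX_b^\h$. By the chain rule,
\begin{equation}\label{ts}
\nabla_vw_b=(H_N-\p_kw_b)\,X_b^\h .
\end{equation}
At $(1,0)$ we have $H_N=0$ and $\p_kw_b=Nw_b\ne0$, so the matrix in \eqref{ts} is invertible nearby.

Suppose that $w_b=w_{b'}$ identically, with $b\ne b'$. Then $X_b^\h=X_{b'}^\h$. Take $v$ regular and write $X_b=\sum z_a\nabla P_a(K)$. By (K2), $X_b^\h=\sum z_a\nabla P_a(v)$, so $X_{b'}$ has the same coefficients $z_a$. Moreover $cz_r=(X_b,E)=\p_\lambda k_b\neq0$, and Euler's identity gives
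$$
k=(X_b,K)=\sum d_az_aP_a(v)+hcz_r\lambda_b(k,v).
$$
The same holds for $b'$. Therefore $\lambda_b(k,v)=\lambda_{b'}(k,v)$ and $X_b=X_{b'}$. Then $Y_b$ and $Y_{b'}$ are proportional, which contradicts the independence of their Cartan components.
\end{proof}

\begin{lem}\label{lm:cond}
There is a homogeneous $\Delta\in A$ such that $\Delta B\subset A$ and $\Delta|_{\eps=t=0}\neq0$ as a polynomial in $x,\theta,v,\dots,v^{(N-2)}$.
\end{lem}

\begin{proof}
For $x_0\in\C$ and $v_0\in\h$, let $\tilde p$ be the point with $\eps=t=0$, $x=x_0$, $v=v_0$, all derivatives of $v$ equal to zero, and $\theta=\theta_0:=F_N(v_0)+x_0v_0$. It is an equilibrium of $D$. We claim that it can be chosen so that:
\begin{enumerate}
\item[(a)] $\theta_0$ is regular;
\item[(b)] $\sigma$ separates the solutions $v\in\h$ of $F_N(v)+x_0v=\theta_0$;
\item[(c)] the equation $(\widehat F_N(\p_y,v_0)+x_0)\delta v=0$ has no non-zero solution with $\delta u=0$.
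\end{enumerate}

For (c) we argue as in the Hautus test \cite{Ha}. The solutions with $\delta u=0$ form a finite dimensional $\p_y$-stable space. If it is non-zero, it contains some $\xi e^{ky}\neq0$. Then $\xi$ is an eigenvector of $\widehat F_N(k,v_0)$ with eigenvalue $-x_0$, orthogonal to $k\rho-v_0$, so $k\rho-v_0$ is not cyclic. By Lemma \ref{lm:cyclic} we can choose $v_0$ so that cyclicity fails for only finitely many $k$. We then choose $x_0\ne0$ so that $-x_0$ is not an eigenvalue for any of them, and (c) holds. Condition (c) is a rank condition on the differentials of the $D^ku$. With this $x_0$ fixed, it therefore holds for generic $v_0$.

The map $v\mapsto\theta=F_N(v)+x_0v$ has invertible differential at $0$. So it is a finite unramified covering over a dense open set. On each local branch, Lemma \ref{lm:id} gives
$$
d\sigma=-d\Omega_N+x_0(v,dv)=(v,d\theta).
$$
Distinct branches thus give distinct functions $\sigma(\theta)$. Hence (a) and (b) hold on a non-empty open set of $v_0$, and the claim is proved.

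Let $p\in\Spec B$ be the image of $\tilde p$, and let $\mathfrak m\subset A$ be the maximal ideal below it. Let $p'$ be any point of $\Spec B$ over $\mathfrak m$. All elements of $A$ are constant along its trajectory. By Lemma \ref{lm:finite}, so is $q$. By (K2), this $q$ is the Miura image of a constant $v$, which we may change by any element of $W$. By \eqref{cas}, $F_N(v)+x_0v\in W\theta_0$, and by equivariance we may assume that $F_N(v)+x_0v=\theta_0$. Since $\sigma(p')=\sigma(p)$, condition (b) gives $v=v_0$. So $p'=p$.

By (a) and Lemma \ref{lm:local}, $B_p=\widetilde B_{\tilde p}$. A tangent vector at $\tilde p$ that kills $\mathfrak m$ is a solution of the equation in (c) with $\delta u=0$, so it is zero. Thus $\mathfrak m$ generates the maximal ideal of $B_p$, and $B/\mathfrak mB=\C$. By Nakayama's lemma, the finite module $B/A$ is annihilated by an element outside $\mathfrak m$. The annihilator is a graded ideal, so this element can be taken homogeneous. It does not vanish at $\tilde p$, where $\eps=t=0$.
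\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)--(iii)]
Put $\eps=1$ and give $t$ and $\theta$ any numerical values. Let $A_0\subset B_0\subset\K$ be the images of $A$ and $B$. By \eqref{Dsigma}, $A_0=\C[x,\sigma,\sigma',\dots]$. By Lemma \ref{lm:finite}, $B_0$ is a finite $A_0$-module, with a number of generators independent of $t$ and $\theta$. This proves (ii).

The residue $Z$ is $xe$ plus terms free of $x$. Since $e$ is regular, so is $Z$ for large $x$. Lemma \ref{lm:local} then gives $\Frac B_0=\K$. Hence $\K$ has bounded degree over $\Frac A_0$, and the latter has transcendence degree $n$ over $\C(x)$.

Let $l$ be the least integer for which $\sigma^{(l)}$ is algebraic over $\C(x,\sigma,\dots,\sigma^{(l-1)})$. Differentiating its minimal equation shows that $\Frac A_0=\C(x,\sigma,\dots,\sigma^{(l)})$. So $l=n$. The relations among $x,\sigma,\dots,\sigma^{(n)}$ form a prime ideal of height one, which is principal. This proves (i).

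Now fix $t$, put $\eps=1$ and let $\theta$ vary. The element $\Delta$ of Lemma \ref{lm:cond} becomes a polynomial in $x,\theta,v,\dots,v^{(N-2)}$ whose part of highest weight is $\Delta|_{\eps=t=0}\ne0$. The values of $\theta$ for which it vanishes identically therefore form a proper algebraic subset $\mathcal E_t$. For any other $\theta$ we have $\Delta B_0\subset A_0$ with $\Delta\ne0$. Hence $\Frac A_0=\Frac B_0=\K$, which is (iii).
\end{proof}

Part (iv) is proved in Section \ref{se:back}. We first carry out the elimination in the two classical cases.

\begin{exmp}\label{ex1}
Let $\g=\mathfrak{sl}_2$, $N=2\ell+1$, $v=\diag(w,-w)$ and $\theta=\diag(-\alpha,\alpha)$, so that $u=w'-w^2$. The Lenard polynomials are defined by $\Lr_0=\frac12$ and $\Lr_{l+1}'=\Lr_l'''+4u\Lr_l'+2u'\Lr_l$, with no constant term for $l>0$. With $\Lambda_{2l+1}=-(4\lambda)^l\Lambda$ for $l\ge1$, we have
$$
F_{2l+1}=-(\p+2w)\Lr_l\,\diag(1,-1),\qquad \Omega_{2l+1}=-\Lr_{l+1}.
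$$
Put $f=\sum_{l=1}^\ell t_{2l+1}\Lr_l$. Then \eqref{hier} is the second Painlev\'e hierarchy $(\p+2w)f=xw+\alpha$, and $\sigma=\sum t_{2l+1}\Lr_{l+1}-xu$. Substituting $w=(f'-\alpha)/(x-2f)$ in $\sigma'=w'-w^2$ gives
$$
\big(f'-\tfrac12\big)^2+(x-2f)\Big(\sum_{l=1}^\ell t_{2l+1}\big(\Lr_l''-\Lr_{l+1}\big)+2\sigma'f+\sigma\Big)=\big(\alpha-\tfrac12\big)^2 .
$$
This is the equation of \cite{BM}, whose unknown for $\ell>1$ is $\sigma+t_{2\ell-1}x/2$.
\end{exmp}

\begin{exmp}\label{ex2}
Let $\g=\mathfrak{sl}_h$ with $h$ odd, $N=2$ and $\Lambda_2=\Lambda^2$, so that $R_2=R_1^2$. Write $v=\diag(v_i)$ and $c_i=u/h-(v_1+\dots+v_i)'$. Then \eqref{hier} reads
$$
v_i^2+c_{i-1}+c_i+xv_i=\theta_i,\qquad i=1,\dots,h.
$$
This is the periodic dressing chain \cite{VS}, or the Noumi--Yamada system of type $A^{(1)}_{h-1}$. With $\vartheta=\theta+\rho$,
$$
\sigma=\sum_i\big(\vartheta_iv_i-\tfrac12xv_i^2-\tfrac13v_i^3\big),
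$$
and the sigma form has order $h-1$. For $h=3$, put $S=(\sigma+x^3)/3$, $\varphi_1=x-v_3$ and $\varphi_2=x-v_1$. One finds $S'+\vartheta_2=\varphi_1\varphi_2$ and
$$
3(xS'-S)+S''=2\varphi_2(S'+\vartheta_1),\qquad 3(xS'-S)-S''=2\varphi_1(S'+\vartheta_3).
$$
These formulas recover $v$. Their product is the sigma form of the fourth Painlev\'e equation \cite{JM,Ok}:
$$
(S'')^2=9(xS'-S)^2-4(S'+\vartheta_1)(S'+\vartheta_2)(S'+\vartheta_3).
$$
\end{exmp}

\section{B\"acklund transformations}\label{se:back}

Put $\eps=1$. For $0\le i\le r$, let $\varphi_i$ be the coefficient of $e_i$ in $M$, and let $a_i=1+\alpha_i(\theta)$. Each $\varphi_i$ is $x$ plus terms free of $x$, so it is non-zero in $\K$. Consider
$$
s_i:\qquad \tilde v=v-\frac{a_i}{\varphi_i}\,\alpha_i^\vee,\qquad \tilde\theta=\theta-a_i\alpha_i^\vee .
$$
These transformations are due to Noumi and Yamada \cite{NY} for the systems of Example \ref{ex2}, and to Liu, Wu and Zhang \cite{LWZ} in general. We repeat the short verification in order to obtain their action on $\sigma$.

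\begin{thm}\label{back}
For all parameters, $s_i$ is a birational equivalence between the systems \eqref{hier} with parameters $\theta$ and $\tilde\theta$, and
$$
s_i(\sigma)=\sigma\quad(1\le i\le r),\qquad s_0(\sigma)=\sigma+h\,\frac{a_0}{\varphi_0}.
$$
In particular, the sigma form \eqref{SF} depends on $\theta$ only through the $W$-orbit of $\theta+\rho$.
\end{thm}

\begin{proof}
Define $f_0\in\lambda^{-1}\g$ by $[e_0,f_0]=\alpha_0^\vee$. The degree one part of \eqref{lax} is $\varphi_i'+\alpha_i(v)\varphi_i=a_i$. Hence $\psi=a_i/\varphi_i$ satisfies $\psi'=\alpha_i(v)\psi-\psi^2$, and $g=\exp(\psi\ad f_i)$ takes $L$ to $\p+\Lambda+\tilde v$.

It also takes $\dd+M$ to $\dd+\widetilde M$, where the only possible term of $\widetilde M$ of negative degree is $\psi(a_i-\psi\varphi_i)f_i=0$. The degree zero component of $\widetilde M$ is $\tilde\theta$, and its coefficient of $e_i$ is again $\varphi_i$. By (DS1) we have $\R[\tilde v]=g\R[v]$, so $\widetilde M=\R[\tilde v]^{\ge0}$. Thus $\tilde v$ solves \eqref{hier} with parameter $\tilde\theta$. Since $\tilde a_i=-a_i$, the map $s_i$ is its own inverse, so it is birational.

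Finally, $\sigma=-h\langle e_0,\R\rangle$. For $i\ne0$, $g$ fixes $e_0$. For $i=0$ we have $g^{-1}e_0=e_0+\psi\alpha_0^\vee-\psi^2f_0$, so $\sigma$ changes by $-h(\psi\alpha_0(\theta)-\psi^2\varphi_0)=h\psi$. The transformations $s_1,\dots,s_r$ act on $\theta+\rho$ as the simple reflections, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iv)]
We have $a_0=h+\alpha_0(\theta+\rho)$. So $s_0,\dots,s_r$ act on $\theta+\rho$ as the affine Weyl group $W\ltimes hQ^\vee$, where $Q^\vee$ is the coroot lattice. The set $\theta+hQ^\vee$ is Zariski dense in $\h$, so it contains a point $\tilde\theta\notin\mathcal E_t$. By Theorem \ref{back} and part (iii), the system \eqref{hier} with parameter $\theta$ is birationally equivalent to $\Sigma_{t,\tilde\theta}=0$.
\end{proof}

\end{document}
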